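\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmin}{Theorem}
\renewcommand{\thethmin}{\Alph{thmin}}
\newtheorem{corolin}[thmin]{Corollary}
\newtheorem{propin}[thmin]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\tHam}{\widetilde{\operatorname{Ham}}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title{On Calabi quasimorphisms and bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct Calabi quasimorphisms from the fundamental group, with no assumption on quantum homology. For every closed symplectic manifold we embed the second bounded cohomology of its fundamental group into the space of homogeneous quasimorphisms on the universal cover of the Hamiltonian group, with universal two-sided bounds on the defect. On every open set whose fundamental group has amenable image, the quasimorphism of a class is an explicit multiple of the Calabi homomorphism. This gives Calabi quasimorphisms, in the sense of Py, for all negatively curved symplectic manifolds and for the product of any closed symplectic manifold with a hyperbolic surface. We do not obtain the Calabi property for all displaceable sets.
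\end{abstract}

\section{Introduction.}

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $\tHam(X)$ be the universal cover of its group of Hamiltonian diffeomorphisms. For isotopies generated by Hamiltonians $F$ supported in a proper open subset of $X$, the number
$$\Cal(F)=\int_0^1\!\!\int_X F_t\,\omega^n\,dt$$
defines the Calabi homomorphism. The group $\tHam(X)$ is perfect~\cite{Ba}, so this homomorphism does not extend to it. Entov and Polterovich~\cite{EP1} asked whether the Calabi homomorphisms of a given class of open sets have a common extension to a homogeneous quasimorphism.

Most known answers come from Floer theory, and concern the class of displaceable sets. An extension exists when the quantum homology of $X$ is semisimple or, as McDuff observed, when it has a field summand~\cite{EP1,O,EP2}. Ostrover and Tyomkin~\cite{OT} reduced this condition for toric Fano manifolds to the existence of a non-degenerate critical point of the superpotential, and Galkin~\cite{Ga} showed that such a point always exists. Deformed quantum homology gives the result for all toric manifolds~\cite{Us,FOOO} and all one point blow-ups~\cite{Us}. Each of these arguments needs holomorphic spheres.

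A second method is due to Py. He constructed quasimorphisms on closed hyperbolic surfaces that equal the Calabi homomorphism on all discs and annuli~\cite{Py1}, and treated the two-torus by a separate argument~\cite{Py3}. His thesis~\cite{Py2} extends the first construction to compact quotients of irreducible Hermitian symmetric spaces of non-compact type; see~\cite[Section 1.1]{Sh}. Shelukhin~\cite{Sh} found a quasimorphism for every $X$, but its restriction to a ball has a non-zero Maslov component. This leaves the following problem.

\medskip
\noindent{\bf Question:} Is there a general condition on $(X,\omega)$, independent of its quantum homology, under which the Calabi homomorphism extends to a quasimorphism?
\medskip

We give a condition that depends only on the homotopy type of $X$ and on the class $[\omega]$. Set $\Gamma=\pi_1(X)$ and $\Vol(X)=\int_X\omega^n$. A bounded class $b\in H^2_b(\Gamma;\RR)$ has a Gromov norm $\|b\|$ and an image $b_X\in H^2(X;\RR)$. Its {\it degree} is
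$$\deg b=\frac1{\Vol(X)}\int_X b_X\cup[\omega]^{n-1}.$$

\begin{definition*}
Let $\CA$ be the class of open sets $U\subset X$ such that the fundamental group of each component of $U$ has amenable image in $\Gamma$. A homogeneous quasimorphism $\mu$ on $\tHam(X)$ is {\it $\CA$-Calabi} if $\mu(\phi_F)=\Cal(F)$ whenever $F$ is compactly supported in a set of $\CA$. Here $\phi_F$ is the element generated by $F$.
\end{definition*}

The class $\CA$ contains all embedded balls, whatever their size, and all tubular neighborhoods of Lagrangian tori and spheres. On a surface it contains the discs and annuli considered by Py. Our main result is the following.

\begin{thmin}\label{thm:main}
For every closed connected symplectic manifold $(X^{2n},\omega)$ there is a linear map $b\mapsto\mu_b$ from $H^2_b(\Gamma;\RR)$ to the space of homogeneous quasimorphisms on $\tHam(X)$ with the following properties.

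(i) If $F$ is compactly supported in a set of $\CA$, then
$$\mu_b(\phi_F)=n\,\deg b\cdot\Cal(F).$$

(ii) The defect of $\mu_b$ satisfies
$$\Vol(X)\,\|b\|\ \le\ D(\mu_b)\ \le\ 2\Vol(X)\,\|b\|,$$
and $\mu_b=0$ only for $b=0$.

\noindent In particular, if $\Gamma$ has a bounded class of non-zero degree, then $X$ admits an $\CA$-Calabi quasimorphism.
\end{thmin}

The class $b_X$ need not be proportional to $[\omega]$, and $\omega$ may be non-zero on $\pi_2(X)$. When $X$ is aspherical, there is no need to pass to the universal cover of the group.

\begin{thmin}\label{thm:descent}
If the universal cover of $X$ is contractible, then every $\mu_b$ descends to $\Ham(X)$.
\end{thmin}

The hypothesis on the degree is often easy to check.

\begin{corolin}\label{cor:examples}
An $\CA$-Calabi quasimorphism exists in each of the following cases.

(i) The group $\Gamma$ is word-hyperbolic and $\omega$ vanishes on $\pi_2(X)$. This includes every $X$ with a metric of negative sectional curvature, and then the quasimorphism is defined on $\Ham(X)$.

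(ii) The form $\omega$ is K\"ahler, and the universal cover of $X$ has a non-constant holomorphic map to a bounded symmetric domain, equivariant for some homomorphism from $\Gamma$ to the automorphism group of the domain.

(iii) There is a smooth map $\pi$ from $X$ to a closed oriented surface $\Sigma$ of genus at least two, with area form $\sigma$, such that $\int_X\pi^*\sigma\wedge\omega^{n-1}\neq0$. This includes $\Sigma\times N$ for every closed connected symplectic manifold $N$.
\end{corolin}

For most classes of K\"ahler surfaces the answer is complete.

\begin{corolin}\label{cor:surfaces}
A compact K\"ahler surface which is not of general type admits an $\CA$-Calabi quasimorphism if and only if its fundamental group is non-amenable.
\end{corolin}

As in the Floer-theoretic setting, the quasimorphism induces a functional on Hamiltonians.

\begin{corolin}\label{cor:functional}
If $\Gamma$ has a bounded class of non-zero degree, then there is a non-linear $\Ham(X)$-invariant functional $\zeta\colon C^\infty(X)\to\RR$ which is linear on every Poisson-commutative subspace, satisfies $\zeta(1)=1$, and vanishes on functions supported in sets of $\CA$.
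\end{corolin}

These results fall short of the existence problem in its strongest form, which asks for Hofer continuity and for the Calabi property on all displaceable sets. We do not claim that $\mu_b$ is Hofer continuous (compare~\cite{Kh}), or that $\zeta$ is monotone, so Corollary~\ref{cor:functional} does not provide a symplectic quasi-state. The standard tori $\TT^{2n}$ are also not covered. The next statement records two limitations.

\begin{propin}\label{prop:limits}
(i) If $\Gamma$ is amenable or free, then $X$ has no $\CA$-Calabi quasimorphism.

(ii) Let $X=\Sigma\times N$ with $\dim N>0$, and let $b$ be pulled back from $\pi_1(\Sigma)$. Then $\mu_b(\phi_F)=0$ for some $F$ with displaceable support and $\Cal(F)\ne0$.
\end{propin}

Some weakening of the Floer-theoretic conclusions is unavoidable in the generality of Theorem~\ref{thm:main}. If $N$ is a product of two tori with incommensurable areas, then by Dickstein's obstruction~\cite{Di} the manifold $\Sigma\times N$ has no symplectic quasi-state which vanishes on functions with displaceable support and satisfies the Poisson bracket inequality.

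The construction combines several known ideas. Averaging over trajectories was used by Polterovich~\cite{Po} to pass from quasimorphisms on $\Gamma$, which correspond to the case $b_X=0$, to quasimorphisms on the Hamiltonian group. Brandenbursky and Marcinkowski~\cite{BM} used the same averaging to transfer bounded classes to groups of measure preserving transformations. The use of bounded areas of triangles to obtain the Calabi property is Py's, and formula~\eqref{eq:Psi} below has the shape of Shelukhin's general principle~\cite[Theorem 1]{Sh}, an area minus the integral of a moment map. What is added here is a primitive on $\tHam(X)$ for {\it every} transferred class of degree two, with no geometric structure assumed on $X$, together with its values on amenable sets and the estimate of its defect.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:prelim} fixes the conventions. In Section~\ref{sec:area} we use a bounded class to assign an area to each path in $X$. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:descent}. Corollaries~\ref{cor:examples} and~\ref{cor:surfaces} and Proposition~\ref{prop:limits} are proved in Section~\ref{sec:examples}, and Corollary~\ref{cor:functional} in Section~\ref{sec:functional}.

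\section{Preliminaries, notation, and conventions.}\label{sec:prelim}

\subsection{Algebraic preliminaries}

\subsubsection{Quasimorphisms.}
A function $f\colon G\to\RR$ on a group is a {\it quasimorphism} if its {\it defect}
$$D(f)=\sup_{g,h}|f(gh)-f(g)-f(h)|$$
is finite. It is {\it homogeneous} if it is a homomorphism on each cyclic subgroup. We use the following facts; see~\cite[Section 2.2]{Ca}.

The limit $\bar f(g)=\lim_k f(g^k)/k$ is a homogeneous quasimorphism with $|\bar f-f|\le D(f)$ and $D(\bar f)\le2D(f)$. A homogeneous quasimorphism $\mu$ is invariant under conjugation and additive on commuting elements. It also satisfies Bavard's identity
\begin{equation}\label{eq:Bavard}
D(\mu)=\sup_{g,h}|\mu([g,h])|.
\end{equation}

\subsubsection{Bounded cohomology.}
By a {\it cocycle} on a set we mean an alternating real function $c$ of three variables such that
\begin{equation}\label{eq:cocycle}
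c(y,z,w)-c(x,z,w)+c(x,y,w)-c(x,y,z)=0.
\end{equation}
For an alternating function $u$ of two variables, put
$$\delta u(x,y,z)=u(x,y)+u(y,z)+u(z,x).$$
The space $H^2_b(\Gamma;\RR)$ consists of the bounded left-invariant cocycles on $\Gamma$, modulo the cocycles $\delta u$ with $u$ bounded and left-invariant. The norm $\|b\|$ is the infimum of the supremum norms $\|c\|$ of the representatives of $b$. See~\cite{Fr} for details.

By~\eqref{eq:cocycle}, we have $c=\delta u_o$ with $u_o(x,y)=c(o,x,y)$, for any point $o$. Define the {\it area} of the closed polygon with vertices $x_0,\dots,x_m$ by
\begin{equation}\label{eq:polygon}
c[x_0,\dots,x_m]=\sum_{j=1}^m c(x_0,x_{j-1},x_j)=\sum_{j=1}^m u_o(x_{j-1},x_j)+u_o(x_m,x_0).
\end{equation}
The second expression shows that edges traversed in opposite directions cancel, both within one polygon and in a sum of areas.

\subsection{Hamiltonian isotopies}

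\begin{convention*}
The vector field $V_F$ of a function $F$ is defined by $\omega(V_F,\cdot)=dF$. A Hamiltonian $H$ is {\it normalized} if $\int_XH_t\,\omega^n=0$ for all $t$. Volumes are computed with $\omega^n$. The group $\Gamma$ acts on the universal cover $\tX$ on the left. By lifting isotopies, $\tHam(X)$ acts on $\tX$, and this action commutes with $\Gamma$. We regard $\Gamma$-invariant functions on $\tX$ as functions on $X$.
\end{convention*}

Let $\phi_{s,t}$ be a smooth family of Hamiltonian diffeomorphisms, and let $H$ and $G$ be the normalized Hamiltonians generating it in the directions $t$ and $s$. With our signs, Banyaga's formula~\cite{Ba} reads
\begin{equation}\label{eq:Banyaga}
\partial_sH-\partial_tG=\omega(V_G,V_H).
\end{equation}

\begin{lemma}\label{lem:parts}
(i) If $\alpha$ is a one-form on an open set $U\subset X$ and $F$ has compact support in $U$, then
$$\int_U\alpha(V_F)\,\omega^n=n\int_UF\,d\alpha\wedge\omega^{n-1}.$$

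(ii) If $\beta$ is a closed two-form on $X$, then
$$\int_X\beta(V_G,V_H)\,\omega^n=n\int_X\omega(V_G,V_H)\,\beta\wedge\omega^{n-1}.$$
\end{lemma}

\begin{proof}
Contracting the zero form $\alpha\wedge\omega^n$ with $V_F$ gives $\alpha(V_F)\omega^n=n\,\alpha\wedge dF\wedge\omega^{n-1}$. Thus (i) follows from Stokes' theorem.

Apply (i) to $\alpha=\beta(V_G,\cdot)$, whose differential is the Lie derivative $L_{V_G}\beta$. Since $V_G$ preserves $\omega$, the left side of (ii) equals
$$n\int_XH\,L_{V_G}(\beta\wedge\omega^{n-1})=-n\int_XdH(V_G)\,\beta\wedge\omega^{n-1}.$$
Finally, $dH(V_G)=-\omega(V_G,V_H)$.
\end{proof}

\section{The Area of a Path}\label{sec:area}

Fix a cocycle $c$ representing $b\in H^2_b(\Gamma;\RR)$. We pass from $c$ to a smooth cocycle on $\tX$, then to a family of one-forms, and then to a function on paths.

\subsection{The smooth cocycle}

Extend $c$ multilinearly to the finitely supported probability measures on $\Gamma$. The extension is an invariant cocycle with the same supremum norm. Choose a smooth compactly supported function $\rho\ge0$ on $\tX$ whose $\Gamma$-translates sum to $1$. For $x\in\tX$, let $\rho_x$ be the probability measure $\rho_x(\gamma)=\rho(\gamma^{-1}x)$. Then $\rho_{\gamma x}=\gamma\rho_x$, and
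$$C(x,y,z)=c(\rho_x,\rho_y,\rho_z)$$
is a smooth $\Gamma$-invariant cocycle on $\tX$ with $|C|\le\|c\|$.

\begin{lemma}\label{lem:choices}
(i) Different choices of $c$ and $\rho$ change $C$ by $\delta f$, where $f$ is smooth, alternating, bounded and $\Gamma$-invariant.

(ii) If $\Gamma_0\subset\Gamma$ is an amenable subgroup, then $C=\delta f$ for a smooth alternating $\Gamma_0$-invariant function $f$ with $|f|\le\|c\|$.
\end{lemma}

\begin{proof}
(i) If $c$ changes by $\delta u$, take $f(x,y)=u(\rho_x,\rho_y)$. If $\rho$ is replaced by $\rho'$, take $f(x,y)=c[\rho_x,\rho'_x,\rho'_y,\rho_y]$ and use~\eqref{eq:polygon}.

(ii) Fix a left-invariant mean on $\Gamma_0$. For $\gamma,\gamma'\in\Gamma$, let $u(\gamma,\gamma')$ be the mean of the function $o\mapsto c(o,\gamma,\gamma')$ on $\Gamma_0$. Then $u$ is alternating and $\Gamma_0$-invariant, $|u|\le\|c\|$, and $\delta u=c$. Put $f(x,y)=u(\rho_x,\rho_y)$.
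\end{proof}

\subsection{The two-form and its primitives}

For $x\in\tX$, let $\lambda_x$ be the one-form on $\tX$ whose value at $z$ is the differential of $w\mapsto C(x,z,w)$ at $w=z$. Differentiating the cocycle identity in $w$ at $w=z$ gives
\begin{equation}\label{eq:primitives}
\lambda_x-\lambda_y=dC(x,y,\cdot).
\end{equation}
So $d\lambda_x$ does not depend on $x$. Since $\gamma^*\lambda_{\gamma x}=\lambda_x$, it descends to a closed two-form $\beta$ on $X$. Explicitly,
$$\beta=\sum_{\gamma_0,\gamma_1,\gamma_2}c(\gamma_0,\gamma_1,\gamma_2)\,\rho_z(\gamma_0)\,d\rho_z(\gamma_1)\wedge d\rho_z(\gamma_2).$$
This is the pull-back of the Whitney form~\cite{Wh} of $c$ under the equivariant map $z\mapsto\rho_z$ to the simplex spanned by $\Gamma$. Hence $[\beta]=b_X$.

\subsection{The area function}

Let $p$ be a piecewise smooth path in $X$, and let $\tilde p$ be a lift starting at $x\in\tX$. Set
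$$A(p)=\int_{\tilde p}\lambda_x.$$
This number does not depend on the lift or on the parametrization.

\begin{proposition}\label{prop:area}
(i) If $\tilde p$ goes from $x$ to $y$ and $\tilde p'$ from $y$ to $z$, then their concatenation satisfies
$$A(p*p')=A(p)+A(p')+C(x,y,z).$$

(ii) If $p_s(t)$ is a smooth homotopy with fixed endpoints, then
$$A(p_1)-A(p_0)=\iint\beta(\partial_sp,\partial_tp)\,ds\,dt.$$

(iii) Suppose that $C=\delta f$ with $f$ smooth and alternating. Let $\alpha$ be the one-form on $\tX$ whose value at $z$ is the differential of $f(z,\cdot)$ at $z$. Then $d\alpha$ is the lift of $\beta$, and for $\tilde p$ going from $x$ to $y$,
$$A(p)=\int_{\tilde p}\alpha-f(x,y).$$
\end{proposition}

\begin{proof}
For (i), we have $A(p*p')-A(p)-A(p')=\int_{\tilde p'}(\lambda_x-\lambda_y)$. By~\eqref{eq:primitives} this equals $C(x,y,z)-C(x,y,y)=C(x,y,z)$. Part (ii) is Stokes' theorem. For (iii), differentiating $C(x,z,w)=f(x,z)+f(z,w)-f(x,w)$ gives $\lambda_x=\alpha-df(x,\cdot)$.
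\end{proof}

\section{Proof of The Main Results}\label{sec:main}

Let $\{\phi_t\}$ be a Hamiltonian isotopy starting at the identity, with normalized Hamiltonian $H$, and let $p_x$ be the trajectory $t\mapsto\phi_t(x)$. Define
\begin{equation}\label{eq:Psi}
\Psi(\{\phi_t\})=\int_XA(p_x)\,\omega^n-n\int_0^1\!\!\int_XH_t\,\beta\wedge\omega^{n-1}\,dt.
\end{equation}
In general neither term is invariant under homotopies of the isotopy, but their difference is.

\begin{proposition}\label{prop:Psi}
Formula~\eqref{eq:Psi} defines a function on $\tHam(X)$, and
\begin{equation}\label{eq:coboundary}
\Psi(\phi\psi)-\Psi(\phi)-\Psi(\psi)=\int_XC(x,\psi x,\phi\psi x)\,\omega^n.
\end{equation}
In particular, $\Psi(\phi^{-1})=-\Psi(\phi)$ and $D(\Psi)\le\Vol(X)\|c\|$. The homogenization $\mu_b:=\overline\Psi$ depends only on $b$, and it depends on $b$ linearly.
\end{proposition}

\begin{proof}
Let $\phi_{s,t}$ be a homotopy with fixed endpoints, and let $H,G$ be as in~\eqref{eq:Banyaga}. Since the maps $\phi_{s,t}$ preserve volume, Proposition~\ref{prop:area}(ii) and Lemma~\ref{lem:parts}(ii) show that the first integral in~\eqref{eq:Psi} changes by
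$$\iint\!\!\int_X\beta(V_G,V_H)\,\omega^n\,ds\,dt=n\iint\!\!\int_X(\partial_sH-\partial_tG)\,\beta\wedge\omega^{n-1}\,ds\,dt.$$
The function $G$ vanishes at $t=0$ and $t=1$. So the right side is exactly the change in the term subtracted in~\eqref{eq:Psi}, and $\Psi$ is well defined.

Represent $\phi\psi$ by $\{\psi_t\}$ followed by $\{\phi_t\psi_1\}$. The second term of~\eqref{eq:Psi} is additive under this concatenation. Proposition~\ref{prop:area}(i) and the invariance of volume under $\psi_1$ now give~\eqref{eq:coboundary}.

Everything is linear in $C$. By Lemma~\ref{lem:choices}(i), it remains to show that $\Psi$ is bounded when $C=\delta f$ with $f$ bounded and $\Gamma$-invariant. In that case the form $\alpha$ of Proposition~\ref{prop:area}(iii) descends to a primitive of $\beta$ on $X$. Up to an error of at most $\Vol(X)\sup|f|$, the first integral in~\eqref{eq:Psi} is $\int_0^1\int_X\alpha(V_{H_t})\,\omega^n\,dt$. By Lemma~\ref{lem:parts}(i), this cancels the second term.
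\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(i).]
Let $F$ be compactly supported in $U\in\CA$. Its support meets finitely many components of $U$, and each is invariant under the isotopy. Let $U_0$ be one of them, and let $\widetilde U_0$ be a component of its preimage in $\tX$. The stabilizer $\Gamma_0$ of $\widetilde U_0$ is conjugate to the image of $\pi_1(U_0)$, so it is amenable.

Lemma~\ref{lem:choices}(ii) and Proposition~\ref{prop:area}(iii) give a primitive $\alpha$ of $\beta$ on $U_0=\Gamma_0\backslash\widetilde U_0$ such that $|A(p)-\int_p\alpha|\le\|c\|$ for every path $p$ in $U_0$. Points outside the support have constant trajectories, which have zero area. Applying Lemma~\ref{lem:parts}(i) on each component, we get
$$\Bigl|\int_XA(p_x)\,\omega^n-n\int_0^1\!\!\int_XF_t\,\beta\wedge\omega^{n-1}\,dt\Bigr|\le\Vol(X)\|c\|.$$
The normalized Hamiltonian is $H_t=F_t-\Vol(X)^{-1}\int_XF_t\,\omega^n$. Substituting it into~\eqref{eq:Psi} yields
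$$|\Psi(\phi_F)-n\deg b\cdot\Cal(F)|\le\Vol(X)\|c\|.$$
The element $\phi_F^k$ is generated by a Hamiltonian supported in $U$ with Calabi invariant $k\Cal(F)$. Apply the last inequality to it, divide by $k$, and let $k\to\infty$.
\end{proof}

The lower bound on the defect requires isotopies which carry most of the volume of $X$ along prescribed loops. Call a $\Gamma$-equivariant volume preserving measurable bijection $T$ of $\tX$ {\it approximable} if, for each $\varepsilon>0$, some element of $\tHam(X)$ coincides with $T$ outside the preimage of a set of volume less than $\varepsilon$. Approximable transformations form a group.

For $a\in\Gamma$ and a Borel set $Q\subset\tX$ projecting injectively to $X$, define $\tau(Q,a)$ by
$$\tau(Q,a)(\gamma x)=\gamma ax\qquad(x\in Q,\ \gamma\in\Gamma),$$
and let it be the identity outside $\Gamma Q$. A {\it Darboux cube} is a closed coordinate cube in a Darboux chart of $X$, together with a lift to $\tX$. We identify the cube with its lift, and ignore sets of volume zero.

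\begin{lemma}\label{lem:transport}
Subdivide a Darboux cube into congruent subcubes, and let $Q,Q'$ be two distinct subcubes. Then $\tau(Q,a)\,\tau(Q',a^{-1})$ is approximable for every $a\in\Gamma$.
\end{lemma}

\begin{proof}
We first show that any permutation of the subcubes by translations, extended equivariantly, is approximable. It is enough to exchange two adjacent subcubes. They have the form $S\times R$ and $S'\times R$, where $S,S'$ are adjacent squares in a symplectic coordinate plane. There is a Hamiltonian supported in the interior of $S\cup S'$ whose time-one map exchanges slightly smaller concentric squares by translations. Multiply it by a function supported in the interior of $R$ and equal to $1$ on a slightly smaller cube. The resulting isotopy gives the approximation.

Write $Q'=Q+v$. For $x\in Q$ there is $\psi\in\tHam(X)$ which acts as the deck transformation $a$ near $x$ and as the identity near $x+v$. To construct it, move the projection of $x$ along a loop representing $a$ and avoiding the projection of $x+v$, by a Hamiltonian isotopy supported near the loop. Then correct the germ of the time-one map by a local Hamiltonian isotopy. This is possible because every germ of a symplectomorphism at a fixed point is joined to its linear part by rescaling, and the linear symplectic group is connected.

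By compactness we may subdivide further, and so assume that a single $\psi$ equals $a$ on $Q$ and the identity on $Q'$. Let $s$ be the transformation exchanging $Q$ and $Q'$ by translations. For $x\in Q$, the successive images under $s,\psi^{-1},s,\psi$ are
$$x\mapsto x+v\mapsto x+v\mapsto x\mapsto ax,$$
$$x+v\mapsto x\mapsto a^{-1}x\mapsto a^{-1}(x+v)\mapsto a^{-1}(x+v).$$
The complement of $\Gamma(Q\cup Q')$ is preserved by $\psi$ and fixed pointwise by $s$. Hence $\psi s\psi^{-1}s=\tau(Q,a)\tau(Q',a^{-1})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(ii).]
The upper bound follows from $D(\mu_b)\le2D(\Psi)\le2\Vol(X)\|c\|$ by taking the infimum over $c$. We prove the lower bound in three steps.

\smallskip
{\it Step 1: a quasimorphism on a free group.} Let $a_1,\dots,a_r$ generate $\Gamma$, and let $\mathbb F\to\Gamma$ be the corresponding epimorphism from a free group, with kernel $K$. For a word $w=l_1\cdots l_m$ in the generators and their inverses, let $g_j\in\Gamma$ be the image of $l_1\cdots l_j$, with $g_0=1$. Put
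$$q(w)=c[g_0,g_1,\dots,g_m].$$
By~\eqref{eq:polygon}, this is a well defined function on $\mathbb F$, and
$$q(ww')=q(w)+q(w')+c(1,w,ww'),$$
where the arguments of $c$ are taken in $\Gamma$. So $q$ is a quasimorphism.

For $z\in K$ we get $q(wz)=q(zw)=q(w)+q(z)$. Thus $q|_K$ is a homomorphism invariant under conjugation by $\mathbb F$. It follows that $q((wz)^k)=q(w^k)+kq(z)$, and hence $\bar q(wz)=\bar q(w)+q(z)$. Therefore the bounded function $\bar q-q$ descends to $\Gamma$. It is odd under inversion, so
$$(1,w,ww')\longmapsto\bar q(ww')-\bar q(w)-\bar q(w')$$
defines an invariant cocycle on $\Gamma$ representing $b$. We conclude that
\begin{equation}\label{eq:q}
\|b\|\le D(\bar q),\qquad\text{and}\qquad D(\bar q)=0\ \text{ implies }\ b=0.
\end{equation}

{\it Step 2: model transformations.} Choose finitely many Darboux cubes with disjoint projections which cover almost all the volume of $X$. Subdivide each into congruent subcubes $Q_1,\dots,Q_L$ with $L$ much larger than $r$. Let $B\subset\tX$ be the union, over all the cubes, of the subcubes $Q_j$ with $j>r$. We can make $\Vol(B)$ as close to $\Vol(X)$ as we wish.

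For $1\le i\le r$, let $T_i$ be the product of $\tau(Q_j,a_i)\tau(Q_i,a_i^{-1})$ over all $j>r$ and all the cubes. By Lemma~\ref{lem:transport} it is approximable.

Let $w=l_1\cdots l_m$ be a word in which each generator has exponent sum zero. Given $x\in\tX$, set $x_0=x$. Obtain $x_j$ from $x_{j-1}$ by applying $T_i^{\pm1}$ if $l_j=a_i^{\pm1}$, and put $E_w(x)=C[x_0,\dots,x_m]$. We claim that
\begin{equation}\label{eq:model}
\Bigl|\int_XE_w\,\omega^n-\Vol(B)\,q(w)\Bigr|\le2\Vol(X)\|c\|.
\end{equation}

If $x\notin\Gamma B$, then at most one of the $T_i$ moves the points of $\Gamma x$. The polygon $x_0,\dots,x_m$ then traverses each edge equally often in both directions, so $E_w(x)=0$.

If $x\in B$, then $x_j=g_jx$. The function $u(g,h)=c[g,\rho_{gx},\rho_{hx},h]$ on $\Gamma^2$ is alternating, invariant and bounded by $2\|c\|$. By~\eqref{eq:polygon},
$$E_w(x)-q(w)=\sum_{j=1}^mu(g_{j-1},g_j)+u(g_m,1)=\sum_{j=1}^mu(1,l_j)+u(g_m,1).$$
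The last sum vanishes because $u(1,a^{-1})=-u(1,a)$. This proves~\eqref{eq:model}.

\smallskip
{\it Step 3: approximation.} Replace the $T_i$ by elements $\phi_i\in\tHam(X)$ which agree with them outside a set of volume $\varepsilon$. Let $\phi_w$ be the composition obtained by applying the letters of $w$ in the above order, and let $E'_w$ be the corresponding area function. Apply~\eqref{eq:coboundary} repeatedly. The terms $\pm\Psi(\phi_i)$ cancel, and we obtain
$$\Psi(\phi_w)=\int_XE'_w\,\omega^n.$$
The functions $E_w$ and $E'_w$ are bounded by $m\|c\|$ and agree outside a set of volume at most $m\varepsilon$. Hence $\Psi(\phi_w)\to\int_XE_w\,\omega^n$ as $\varepsilon\to0$.

Now take $w=w_0^k$, where $w_0$ is a commutator in $\mathbb F$. Then $\phi_w$ is the $k$-th power of a commutator. By~\eqref{eq:Bavard},
$$|\Psi(\phi_w)|\le kD(\mu_b)+\Vol(X)\|c\|.$$
Letting $\varepsilon\to0$ and using~\eqref{eq:model}, we find
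$$\Vol(B)\,|q(w_0^k)|\le kD(\mu_b)+3\Vol(X)\|c\|.$$
Divide by $k$ and let $k\to\infty$. Then let $\Vol(B)\to\Vol(X)$ and take the supremum over $w_0$. By~\eqref{eq:Bavard} again, $\Vol(X)D(\bar q)\le D(\mu_b)$. Together with~\eqref{eq:q}, this gives both the lower bound and the injectivity.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:descent}.]
The subgroup $\pi_1(\Ham(X))$ is central in $\tHam(X)$. So it suffices to show that $\Psi$ vanishes on every smooth Hamiltonian loop $\{\phi_t\}$, $t\in S^1=\RR/\mathbb Z$.

The isotopy has a contractible closed orbit~\cite{Fl}, and hence all its orbits are contractible. The map $(t,x)\mapsto\phi_t(x)$ therefore induces the same homomorphism on fundamental groups as the projection $S^1\times X\to X$. Since $X$ is aspherical, it extends to a smooth map $\Phi\colon\mathbb D\times X\to X$, where $\mathbb D$ is a disc.

Put $K_t=H_t\circ\phi_t$, and let $\eta=\chi K\,dt$, where $\chi$ is a radial function equal to $1$ near $\partial\mathbb D$ and to $0$ near the center. We write $\omega$ also for its pull-back under the projection to $X$, and set $\Omega=\omega-d\eta$. Since $\eta\wedge d\eta=0$, Stokes' theorem gives
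\begin{equation}\label{eq:volume}
\int_{\mathbb D\times X}\Omega^{n+1}=-(n+1)\int_0^1\!\!\int_XK_t\,\omega^n\,dt=0.
\end{equation}
Each trajectory lifts to a closed loop, so $A(p_x)=\int_{\mathbb D\times\{x\}}\Phi^*\beta$. Stokes' theorem now also gives
\begin{equation}\label{eq:loop}
\int_{\mathbb D\times X}\Phi^*\beta\wedge\Omega^n=\int_XA(p_x)\,\omega^n-n\int_0^1\!\!\int_XK_t\,\phi_t^*\beta\wedge\omega^{n-1}\,dt=\Psi(\{\phi_t\}).
\end{equation}

The closed forms $\Phi^*\omega$ and $\Omega$ have the same pull-back to the boundary. The space $H^2(\mathbb D\times X,S^1\times X;\RR)$ is spanned by a two-form $\sigma$ on $\mathbb D$ with integral $1$. Hence
$$\Phi^*\omega=\Omega+\kappa\sigma+d\theta,$$
where $\kappa\in\RR$ and $\theta$ pulls back to zero on the boundary. The term $d\theta$ does not affect integrals of products of closed forms. Since $\omega^{n+1}=0$ on $X$, equation~\eqref{eq:volume} gives
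$$0=\int_{\mathbb D\times X}(\Phi^*\omega)^{n+1}=(n+1)\,\kappa\Vol(X).$$
Thus $\kappa=0$. By~\eqref{eq:loop}, $\Psi(\{\phi_t\})=\int\Phi^*(\beta\wedge\omega^n)=0$.
\end{proof}

\section{Examples and Counter-Examples}\label{sec:examples}

\begin{proof}[\bf Proof of Corollary~\ref{cor:examples}.]
In each case we exhibit a class with $\deg b\neq0$. The required quasimorphism is then $\mu_b/(n\deg b)$.

(i) Since $\omega$ vanishes on $\pi_2(X)$, its class comes from $H^2(\Gamma;\RR)$. For a word-hyperbolic group, every class in $H^2(\Gamma;\RR)$ has a bounded representative~\cite{Mi}. So there is $b$ with $b_X=[\omega]$ and $\deg b=1$. A closed negatively curved manifold is aspherical and has word-hyperbolic fundamental group, so Theorem~\ref{thm:descent} applies to it.

(ii) The invariant K\"ahler form of a bounded symmetric domain has uniformly bounded integrals over geodesic triangles~\cite{DT,CO}. Integrating it over triangles with vertices in a $\Gamma$-orbit defines a class $b$, and $b_X$ is represented by the pull-back of this form under the equivariant map. The pull-back is a non-negative $(1,1)$-form which is not identically zero. Hence $\deg b>0$.

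(iii) The class $[\sigma]$ comes from a bounded class of $\pi_1(\Sigma)$. Let $b$ be its pull-back to $\Gamma$. Then $b_X=[\pi^*\sigma]$, and $\deg b\ne0$ by assumption.
\end{proof}

Case (ii) contains every compact K\"ahler manifold with a non-constant holomorphic map to a curve of genus at least two. Through the period map, it also contains every compact K\"ahler base of a non-isotrivial smooth family of curves or of polarized abelian varieties.

\begin{proof}[\bf Proof of Proposition~\ref{prop:limits}.]
(i) If $\Gamma$ is amenable, then $X\in\CA$. The constant Hamiltonian $1$ generates the identity and has $\Cal(1)\ne0$, so no $\CA$-Calabi quasimorphism exists.

If $\Gamma$ is free, map $X$ to a wedge of circles, inducing an isomorphism on fundamental groups, and make the map transverse to the midpoints of the circles. Let $Y$ be the preimage of these points. Both $X\setminus Y$ and a tubular neighborhood of $Y$ belong to $\CA$. Choose $F$ supported in this neighborhood and equal to $1$ near $Y$. Since $\phi_{1-F}=\phi_F^{-1}$, an $\CA$-Calabi quasimorphism would give $0=\Cal(F)+\Cal(1-F)=\Vol(X)$.

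(ii) Choose $c$ pulled back from $\pi_1(\Sigma)$, and choose $\rho$ to be a product of functions on the two universal covers. Then $C$, $\beta$ and $A$ are pulled back from $\Sigma$. Let $F\ge0$ be a non-zero function on $N$ supported in a displaceable ball, and regard it as a function on $X$. Its support in $X$ is displaceable, and $\Cal(F)>0$.

Its trajectories project to constant paths in $\Sigma$, so the first term of~\eqref{eq:Psi} vanishes. The normalized Hamiltonian is a function on $N$ with zero mean, so the second term vanishes too. The same holds for every multiple of $F$, and thus $\mu_b(\phi_F)=0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:surfaces}.]
Non-amenability is necessary by Proposition~\ref{prop:limits}(i). Suppose that $\Gamma$ is non-amenable. We use the classification of K\"ahler surfaces; see~\cite[Chapters I and II]{FM}.

Surfaces of Kodaira dimension zero have virtually abelian fundamental group, so they are excluded. In Kodaira dimension $-\infty$, the surface $X$ is a blow-up of a ruled surface over a curve with fundamental group $\Gamma$, and this curve must be hyperbolic. In Kodaira dimension one, $X$ is elliptic, and $\Gamma$ maps onto the orbifold fundamental group of the base with abelian kernel. The base orbifold is therefore hyperbolic.

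In both remaining cases the fibration lifts to a non-constant equivariant holomorphic map from $\tX$ to the unit disc. Corollary~\ref{cor:examples}(ii) applies.
\end{proof}

\section{The Associated Functional}\label{sec:functional}

We now prove Corollary~\ref{cor:functional}. Let $\mu$ be an $\CA$-Calabi quasimorphism. Following the formula used by Entov and Polterovich for quasi-states (see~\cite{EP2}), put
$$\zeta(F)=\frac{\Cal(F)-\mu(\phi_F)}{\Vol(X)},\qquad F\in C^\infty(X).$$
Then $\zeta(1)=1$, and $\zeta$ vanishes on functions supported in sets of $\CA$. It is invariant under $\Ham(X)$ because $\mu$ is invariant under conjugation.

If $F$ and $G$ Poisson commute, then $\phi_F$ and $\phi_G$ commute in $\tHam(X)$ and their product is $\phi_{F+G}$. Hence $\zeta(F+G)=\zeta(F)+\zeta(G)$. In particular, $t\mapsto\zeta(tF)$ is additive. For $\mu=\mu_b/(n\deg b)$ this function is also bounded on $[0,1]$, because $\Psi(\phi_{tF})$ is continuous in $t$ and $\mu_b-\Psi$ is bounded. It is therefore linear, and so $\zeta$ is linear on every Poisson-commutative subspace.

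Finally, let $F_1,\dots,F_k$ be a partition of unity subordinate to a cover of $X$ by balls. Then $\zeta(F_i)=0$ for all $i$, while $\zeta(F_1+\dots+F_k)=1$. Thus $\zeta$ is not linear, and Corollary~\ref{cor:functional} is proved.

\end{document}
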